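\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ctype}{ctype}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\kat}{kat}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\rev}{rev}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}
\title[Catabolism insertion for arbitrary partition content]
{Catabolism insertion and Greene's Theorem for arbitrary partition content}
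\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasiak computed the catabolizability of a standard word by an insertion
algorithm and described it by families of chains. We extend both results to
words of any partition content, and to every form of catabolizability defined
by Blasiak, Morse, and Pun, including that of Shimozono and Weyman. The
cocharge labeling is replaced by a tableau whose shape is the content of the
word. For content $(s^p)$ the algorithm becomes Blasiak's, with corotation
adding $s$ instead of $1$, and his characterization of catabolizability by
three kinds of moves extends as well.
\end{abstract}

\maketitle

\section{Introduction}
The Catalan function $H(\Psi;\mu)$ of a root ideal $\Psi$ and a partition $\mu$
is the graded Euler characteristic of a vector bundle on the flag variety.
Settling conjectures of Shimozono--Weyman \cite{SW} and Chen--Haiman \cite{Ch},
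Blasiak, Morse, and Pun \cite{BMP} proved that
\begin{equation}\label{e catalan}
H(\Psi;\mu)=\sum_T t^{\charge(T)}s_{\sh(T)},
\end{equation}
where $T$ runs over the $\Psi$-catabolizable tableaux of content $\mu$. Their
proof uses a more general catabolizability, which depends on an arbitrary
sequence of permutations and describes their DARK crystals. Each of these
notions is defined by a recursion that takes $T$ apart and reinserts the pieces.

For $\mu=(1^n)$ and parabolic $\Psi$, formula \eqref{e catalan} is, after
transposing, the Frobenius series of a Garsia--Procesi module. In this case the
recursion can be avoided. Blasiak \cite{B} computes catabolizability from the
cocharge labeling by an insertion algorithm, and deduces a characterization by
local moves and an analogue of Greene's Theorem. Hanada \cite{H} uses his
algorithm to construct a basis of the Garsia--Procesi module, closely related
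to that of Carlsson and Chou \cite{CC}. These results concern standard words.
For other contents, recent work such as \cite{Cho} proceeds from the recursion
and the DARK crystals. Membership algorithms are known for ordinary affine
Demazure crystals \cite{KLMW,JL}, but we know of no counterpart of Blasiak's
theorems for DARK crystals.

We supply such counterparts, with no restriction on the partition $\mu$ or on
the sequence of permutations. To a word or tableau $T$ of \emph{content} $\mu$
we attach a tableau $U(T)$ of \emph{shape} $\mu$, its charge tableau. Every
form of catabolizability of $T$ is then decided by passing integers through the
columns of this one tableau (Theorem~\ref{t main}), and is equivalent to the
existence of certain families of disjoint weakly increasing subsequences of it
(Theorem~\ref{t greene}). For rectangular content, Theorem~3.4, Corollary~3.5,
and Theorem~3.11 of \cite{B} carry over almost unchanged
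(Theorem~\ref{t rectangle}). The characterization by local moves is the one
result that we obtain only for rectangular content.

The charge tableau is constructed in \S\ref{s charge}, and the algorithms and
their consequences are in \S\ref{s insertion}.

\section{Catabolism and the charge tableau}\label{s charge}
\subsection{}
Fix an integer $\ell\ge1$ and a partition $\mu=(\mu_1,\dots,\mu_p)$ with
positive parts. Put $s=\mu_1$, $\hat\mu=(\mu_2,\dots,\mu_p)$, and
$[k]=\{1,\dots,k\}$. Tableaux are semistandard, in English notation, with
positive entries. A \emph{row} is a weakly increasing word, also regarded as a
multiset. We write $P(u)$ for the insertion tableau of a word $u$, $XY$ for the
plactic product of tableaux, and $X+k$ for the result of adding $k$ to each
entry of $X$. A tableau $Z$ \emph{fits under} a row $d$ if placing $d$ on top
of $Z$ gives a tableau, which is then $Zd$. We need two facts.
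\begin{itemize}
\item[(F1)] We have $\sh(XY)\trianglelefteq\sh(X)+\sh(Y)$ in dominance order.
For partitions $\alpha,\beta$, a tableau of shape $\alpha+\beta$ equals $XY$
for exactly one pair $X,Y$ of shapes $\alpha,\beta$.
\item[(F2)] If $Z$ fits under $d$, and no letter of the row $a$ exceeds any
letter of $d$, then $aZd=Zad$.
\end{itemize}
The first is part of the Littlewood--Richardson rule \cite[Ch.~5]{F}. For the
second, row-inserting $Zd$ into $a$ bumps no letter of $a$, so it produces the
row $ad$ on top of $Z$.

For $y\in[\ell-1]$, the crystal operators $e_y,f_y$ act on words in $[\ell]$ as
usual. Match each $y+1$ with a later $y$ in the manner of parentheses. Then
$e_y$ changes the leftmost unmatched $y+1$ to $y$, and $f_y$ changes the
rightmost unmatched $y$ to $y+1$. The operator is undefined if there is no such
letter.

We extend these operators to words $u$ in the positive integers. Say that the
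letters $k\ell+1,\dots,k\ell+\ell$ have \emph{level} $k$. Let $u^{(k)}$ be the
subword of letters of level $k$, each decreased by $k\ell$, and put
\[ \bar u=\cdots u^{(2)}u^{(1)}u^{(0)}. \]
Then $e_y$ (resp.\ $f_y$) decreases (resp.\ increases) by one the letter of $u$
corresponding to the letter it changes in $\bar u$. This is the Fock space
rule of \cite{JMMO}. It acts as an ordinary crystal operator of index $y+k\ell$,
where $k$ depends only on $P(u)$. Hence it commutes with $P$, and it acts on
tableaux, preserving shape, through either the row or the column reading word.

\subsection{}
A \emph{tabloid} $T$ is a sequence of $\ell$ possibly empty rows
$T^1,\dots,T^\ell$. Unless stated otherwise it has content $\mu$. Its word is
$T^\ell\cdots T^1$, and $P(T)$ is the insertion tableau of this word. Tableaux
with at most $\ell$ rows are tabloids. So is any word of content $\mu$: take
$\ell=|\mu|$ and put one letter in each row.

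Let $b_i$ be the row listing the indices of the rows that contain the letter
$i$, with multiplicity, and put $b(T)=b_p\cdots b_1$. Crystal operators act on
$T$ through the word $b(T)$. Let $P_y$ apply $e_y$ as often as possible. We use
the standard facts that crystal operators preserve $P(T)$, and that applying
the $P_y$ along a reduced word $\omega$ of the longest permutation of $[\ell]$
turns $T$ into $P(T)$; see \cite[\S6]{BMP}.

Let $\hat T$ be obtained from $T$ by deleting the $1$'s and decreasing the
other letters by one. Let $\tau T=(T^2,\dots,T^\ell,T^1)$ and
$\kat(T)=\tau\hat T$. A \emph{program} is a sequence $\bv=(v_1,\dots,v_q)$ of
words in $[\ell-1]$, with $q\le p$. Every tabloid is catabolizable for the
empty program. For $q\ge1$, let $T'$ be the result of applying $P_y$ to $T$ for
the successive letters $y$ of $v_1$. Then $T$ is \emph{$\bv$-catabolizable} if
all the $1$'s of $T'$ lie in its first row and $\kat(T')$ is
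$(v_2,\dots,v_q)$-catabolizable.

For $q=p$ this is \cite[Definition~6.14]{BMP}, and the words $b(T)$ of the
$\bv$-catabolizable tabloids form a DARK crystal. The tableaux in
\eqref{e catalan} are those for $\ell=p$, $v_1$ empty, and
$v_{i+1}=(\ell-1,\ell-2,\dots,n_i)$, where $n_i$ counts the $j\ge i$ with
$(i,j)\notin\Psi$ \cite[Proposition~6.15]{BMP}.

The catabolizability of \cite{SW} is another special case. A tableau $S$
\emph{admits} $m\in[p]$ if, for each $i\le m$, all its $i$'s lie in row $i$. In
that case delete these letters, and cut what remains below row $m$ into a north
part $S_{\rm n}$ and a south part $S_{\rm s}$. Put
$\Cat_m(S)=P(S_{\rm n}S_{\rm s})-m$. Let $\eta$ be a composition with
$|\eta|\le p$. Then $S$ is \emph{$\eta$-catabolizable} if $\eta$ is empty, or
if $S$ admits $\eta_1$ and $\Cat_{\eta_1}(S)$ is
$(\eta_2,\eta_3,\dots)$-catabolizable.

Suppose the parts of $\eta$ are at most $\ell$. Let $\bv(\eta)$ be the program
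of length $|\eta|$ with $v_j=\omega$ for $j=1,\ \eta_1+1,\ \eta_1+\eta_2+1,\dots$
and $v_j$ empty otherwise. If $S$ admits $m$, then the word of $\kat^m(S)$ is
$S_{\rm n}S_{\rm s}-m$. Hence $P(T)$ is $\eta$-catabolizable if and only if $T$
is $\bv(\eta)$-catabolizable.

The \emph{catabolizability} $\ctype(T)$ is the composition of $p$ recorded by
starting from $P(T)$ and always applying $\Cat_m$ with the largest admitted
$m$. Its parts are at most $\ell$. For a standard tableau it is the column
catabolizability of the transpose, and so it is the statistic of \cite{B}
evaluated on the transpose \cite[Corollary~3.6]{B}.

\subsection{}
We first define corotation of tableaux, following the idea of adding the period
to a corotated letter used in \cite{B2}. Let $V$ have shape $\alpha+\beta$,
and write $V=XY$ as in (F1). Put
\[ \rho_\alpha V=Y(X+\ell),\qquad V^{[N]}=V(V+\ell)\cdots(V+(N-1)\ell). \]
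Call $V$ \emph{stable} if $\sh(V^{[N]})=N\sh(V)$ for all $N\ge1$.

\begin{lemma}\label{l stable}
If $V$ is stable, then $\rho_\alpha V$ is stable and has the same shape as $V$.
Moreover, $\rho_{\alpha'}\rho_\alpha V$, when defined, depends only on $V$ and
$\alpha+\alpha'$.
\end{lemma}
\begin{proof}
Put $V_1=\rho_\alpha V$. By (F1), $\sh(V_1^{[N]})\trianglelefteq N\sh(V)$.
Applying (F1) to $V^{[N+1]}=X\,V_1^{[N]}\,(Y+N\ell)$ gives the opposite
inequality. Now write $V_1=X_1Y_1$ with $\sh(X_1)=\alpha'$ as in (F1). Then
\[ V^{[3]}=XX_1\cdot Y_1(X_1+\ell)\cdot(Y_1+\ell)(Y+2\ell). \]
The shapes of the six factors add up to $\sh(V^{[3]})$, so by (F1) shapes add
in every subproduct. The three displayed subproducts therefore have shapes
determined by $\sh(V)$ and $\alpha+\alpha'$. By (F1), these shapes and
$V^{[3]}$ determine the middle one, which is $\rho_{\alpha'}V_1$.
\end{proof}

Next we recall the rule of Nakayashiki and Yamada \cite[\S3]{NY}. Let $b,b'$ be
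rows in $[\ell]$ with $|b|\le|b'|$. Take the letters $x$ of $b$ in any order.
Pair each with an unpaired letter $x'$ of $b'$, namely the first one available
among $x-1,x-2,\dots,x-\ell$, read modulo $\ell$. The pair is \emph{winding} if
$x\le x'$. Let $\pi(b,b')$ be the row of paired letters of $b'$, let $b''$
consist of $b$ and the unpaired letters of $b'$, and let $H(b,b')$ be the
number of winding pairs. These do not depend on the order chosen. The map
$b\,b'\mapsto b''\,\pi(b,b')$ commutes with all $e_y,f_y$, and $H(b,b')$ is
unchanged when they are applied to $b\,b'$.

Given $T$, put $b_{k,k}=b_k$ and $b_{k,i}=\pi(b_{k,i+1},b_i)$ for $i<k$. Thus
$|b_{k,i}|=\mu_k$. Since the order of pairing is immaterial, downward induction
on $i$ gives $b_{k+1,i}\subseteq b_{k,i}$. Define
\[ \delta(T)=\big(H(b_{2,2},b_1),\dots,H(b_{p,2},b_1)\big),\qquad
\gamma(T)=(\gamma_1,\dots,\gamma_p), \]
where $\gamma_k$ is the number of $1$'s in $b_{k,1}$. The inclusions show that
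$\gamma$ and $\mu-\gamma$ are partitions. So are $\delta$ and
$\hat\mu-\delta$: pair the letters of $b_{p,2}$ with $b_1$ first, then the
remaining letters of $b_{p-1,2}$, and so on.

\begin{algorithm}\label{a label}
The \emph{charge tableau} $U(T)$ is empty if $p=0$. Otherwise compute
$U(\hat T)$, corotate it, and row-insert $b_1$:
\[ U(T)=\big(\rho_{\delta(T)}U(\hat T)\big)\,b_1 . \]
\end{algorithm}

\begin{example}\label{ex label}
Let $T$ be the word $3211234$. Then $\ell=7$, $\mu=(2,2,2,1)$, and
$b_4=1$, $b_3=27$, $b_2=36$, $b_1=45$. Starting from the tableau $1$, the
steps are as follows, with rows separated by slashes.
\[
\begin{array}{c|c|c|l}
\delta & X & Y & Y(X+7)\,b_i\\ \hline
(1) & 1 & \emptyset & 2\ 7\,/\,8\\
(1,0) & 2 & 7/8 & 3\ 6\,/\,7\ 9\,/\,8\\
(1,1,0) & 3/8 & 6/7/9 & 4\ 5\,/\,6\ 10\,/\,7\ 15\,/\,9\ =U(T)
\end{array}
\]
\end{example}

\begin{proposition}\label{p label}
The charge tableau is well defined and satisfies:
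\begin{itemize}
\item[(i)] $U(T)$ is stable, has shape $\mu$, and has first row $b_1$;
\item[(ii)] $U(e_yT)=e_yU(T)$ and $U(f_yT)=f_yU(T)$, where one side is defined
exactly when the other is;
\item[(iii)] if $b_1=1^s$, then $U(T)$ is the row $1^s$ on top of
$U(\kat T)+1$;
\item[(iv)] $U(\tau T)+1=\rho_{\gamma(T)}U(T)$.
\end{itemize}
\end{proposition}
\begin{proof}
We induct on $p$, the case $p=0$ being trivial. Put $\delta=\delta(T)$ and
$V=U(\hat T)$. Factor $V=XY$ with shapes $\delta$ and $\hat\mu-\delta$. By
Lemma~\ref{l stable}, $V'=\rho_\delta V$ is stable of shape $\hat\mu$.

We begin with (ii). Apply the Nakayashiki--Yamada map repeatedly to move $b_k$
to the right past $b_{k-1},\dots,b_2$. This commutes with crystal operators and
turns $b(T)$ into a word ending in $b_{k,2}\,b_1$. An operator on the whole
word either fixes these two rows or acts on them as the same operator. Hence
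crystal operators preserve $\delta$.

Replacing tableaux by their row words, we have the identity of words
\[ \overline{Y(X+\ell)\,b_1}=\cdots X^{(1)}Y^{(1)}X^{(0)}Y^{(0)}\,b_1
=\overline{XY}\;b_1 . \]
By induction, $\overline{XY}$ and $b(\hat T)$ have the same numbers of
unmatched $y$'s and of unmatched $(y+1)$'s. So an operator is defined on $U(T)$
exactly when it is defined on $T$. When defined, it either changes $b_1$ in the
same way in both, or acts on both $XY$ and $\hat T$. In the latter case it
preserves the shapes of $X$ and $Y$, so by (F1) it yields the factorization
used for the new tabloid. This proves (ii).

If $b_1=1^s$, then the winding pairs come from the $1$'s of $b_{k,2}$. Thus
$\delta=\gamma(\hat T)$, and (iv) for $\hat T$ gives $V'=U(\kat T)+1$. This
fits under $1^s$, which proves (iii).

Crystal operators connect $T$ to $P(T)$, to which (iii) applies. So $U(T)$ has
shape $\mu$ by (ii). By the uniqueness in (F1), $V'$ fits under $b_1$. Now (F2)
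gives $U(T)^{[N]}=(V')^{[N]}\,b_1^{[N]}$. The shape of this product is
$N\hat\mu$ plus a horizontal strip of size $Ns$, and so it dominates $N\mu$. By
(F1) it equals $N\mu$. This proves (i).

For (iv), write $\gamma(T)=(m,\gamma')$ and $b_1=1^ma$. Passing to $\tau T$
subtracts $1$ modulo $\ell$ from the letters of each $b_i$ and preserves all
pairings. A pair $(x,x')$ ceases to be winding if $x=1\ne x'$, becomes winding
if $x\ne1=x'$, and otherwise keeps its status. Therefore
\[ \delta(\tau T)+\gamma(\hat T)=\delta+\gamma' . \]
Factor $V'=X'Y'$ with shapes $\gamma'$ and $\hat\mu-\gamma'$. The tableau
$U(\tau T)+1$ has first row $a\,(\ell+1)^m$. By (iv) for $\hat T$ and
Lemma~\ref{l stable}, its other rows form
\[ \rho_{\delta(\tau T)}\rho_{\gamma(\hat T)}V=\rho_{\gamma'}V'=Y'(X'+\ell). \]
Row insertion never increases the entry in a cell, and $Y'$ has at most
$s-m=|a|$ columns. It follows that $Y'$ fits under $a$. Also $X'$ fits under
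$1^m$, since it has at most $m$ columns and no entry $1$. So $X'1^m$ and $Y'a$
have shapes $\gamma(T)$ and $\mu-\gamma(T)$. By (F2) their product is
$X'Y'1^ma=U(T)$. Using (F2) once more,
\[ \rho_{\gamma(T)}U(T)=Y'a\,(X'+\ell)\,(\ell+1)^m
=Y'(X'+\ell)\,a\,(\ell+1)^m=U(\tau T)+1. \qedhere \]
\end{proof}

\begin{remark}
For a word $w$, the entries of $U(w)$ represent each residue modulo $\ell$
once. The sum of their levels is Knuth invariant by (ii). By (iv) it increases
by one when a letter other than $1$ is moved from the front of $w$ to the end.
It vanishes on the weakly decreasing word. It is therefore $\charge(w)$, which
explains the name.
\end{remark}

\section{Catabolism insertion through the charge tableau}\label{s insertion}
\subsection{}
Let $C$ and $A$ be finite sets of positive integers. Write their elements in
increasing order, putting an element of $C$ before an equal element of $A$.
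Match them as parentheses, with the elements of $C$ opening and those of $A$
closing. Define
\[
\Theta_C(A)=\begin{cases}
C\cup\{\text{unmatched elements of }A\} & \text{if all of $C$ is matched},\\
\{\text{matched elements of }C\} & \text{otherwise.}
\end{cases}
\]
This extends the two-column rule used to compute keys \cite{LS,JL}. For a
tableau $U$ of shape $\mu$ with columns $C_1,\dots,C_s$, \emph{inserting} $A$
into $U$ produces the set
\[ \Theta(A)=C_1\cap\Theta_{C_1}\Theta_{C_2}\cdots\Theta_{C_s}(A). \]
We say that $A$ \emph{passes} if $|\Theta(A)|=|A|$. In both algorithms below,
the input includes a tabloid $T$, and $U=U(T)$.

\begin{algorithm}\label{a type}
Start with $G_0=\emptyset$ and compute
\[ G_{k+1}=\Theta\big([\ell]\cup(G_k+\ell)\big) \]
until $C_1$ is reached. Output the sequence of differences $|G_k|-|G_{k-1}|$.
\end{algorithm}

\begin{example}\label{ex type}
In Example~\ref{ex label} the columns are $C_1=\{4,6,7,9\}$ and
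$C_2=\{5,10,15\}$. The algorithm runs as follows.
\[
\begin{array}{c|l|l|l}
k & \text{inserted set} & \text{after }C_2 & G_k\\ \hline
1 & [7] & \{5\} & \{4\}\\
2 & [7]\cup\{11\} & \{5,10\} & \{4,9\}\\
3 & [7]\cup\{11,16\} & [7]\cup\{10,15\} & \{4,6,7,9\}
\end{array}
\]
The output is $(1,1,2)$. This agrees with the catabolisms
$11234/2/3\to112/2/3\to11/2\to\emptyset$ of $P(T)$.
\end{example}

The second algorithm treats an arbitrary program. It imitates the definition of
catabolizability, with a single integer in place of each row of the tabloid.

\begin{algorithm}\label{a test}
Given a program $\bv$, start with $A_0=\emptyset$ and the list
$(x_1,\dots,x_\ell)=(1,\dots,\ell)$. For $j=1,\dots,q$, do the following.
\begin{enumerate}
\item For each successive letter $y$ of $v_j$, put $x_y,x_{y+1}$ in decreasing
order.
\item Remove $x_1$ from the list and set $A_j=A_{j-1}\cup\{x_1\}$. If $A_j$
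does not pass, reject.
\item Append $z_j+\ell$ to the list, where
$\Theta(A_j)=\Theta(A_{j-1})\cup\{z_j\}$.
\end{enumerate}
Accept if no step rejects.
\end{algorithm}

Step (3) makes sense by Lemma~\ref{l theta}(i) below. For the program
$\bv(\eta)$, the algorithm inserts the $\eta_1$ largest numbers in the list,
then the $\eta_2$ largest numbers in the resulting list, and so on.

\begin{theorem}\label{t main}
Let $T$ be a tabloid of any partition content.
\begin{itemize}
\item[(i)] For every program $\bv$, Algorithm~\ref{a test} accepts if and only
if $T$ is $\bv$-catabolizable.
\item[(ii)] Algorithm~\ref{a type} stops after at most $p$ rounds and outputs
$\ctype(T)$.
\end{itemize}
\end{theorem}

\subsection{}
We prove the theorem by expressing acceptance as a system of inequalities, and
following this system along crystal operators. In the four lemmas below, $U$ is
any tableau of shape $\mu$.

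For a finite multiset $E$, let $n(E,t)$ be the number of its elements greater
than $t$. Write $E\preceq E'$ if $n(E,t)\le n(E',t)$ for all $t\ge0$. Two sets
are \emph{nested} if one contains the other.

\begin{lemma}\label{l theta}\leavevmode
\begin{itemize}
\item[(i)] If $A\subseteq A'$, then $\Theta_C(A)\subseteq\Theta_C(A')$.
\item[(ii)] Let the elements $x$ of $A$, in any order, each take the largest
untaken element of $C$ that is at most $x$, if there is one. The elements taken
form $C\cap\Theta_C(A)$.
\item[(iii)] $\Theta_C(A)$ is the $\preceq$-greatest set $E$ that is nested
with $C$ and satisfies $E\preceq A$.
\end{itemize}
\end{lemma}
\begin{proof}
Add one closing parenthesis to a string. If there is an unmatched opening
parenthesis to its left, the nearest one becomes matched. Otherwise one more
closing parenthesis is unmatched. All other unmatched parentheses remain so.
This gives (i) and (ii).

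For (iii), put $D=\Theta_C(A)$. It is nested with $C$, and the matching shows
that $D\preceq A$. Let $E$ be another such set, and fix $t$.

Suppose some element of $C$ is unmatched. Then $C\not\preceq A$, so
$E\subseteq C$. Let $t'+1$ be the least unmatched element of $C$ greater than
$t$, with $t'=\infty$ if there is none. Every element of $A$ above $t'$ is
matched with an element above $t'$. Thus $n(D,t')=n(A,t')\ge n(E,t')$. In the
interval $(t,t']$ we have $D=C\supseteq E$. Hence $n(D,t)\ge n(E,t)$.

Suppose all of $C$ is matched. We may assume $E\supseteq C$. Let $t'$ be the
greatest unmatched element of $A$ that is at most $t$, with $t'=0$ if there is
none. No matched pair has one member at most $t'$ and the other above $t'$.
Also, unmatched elements of $A$ are not in $C$. So again
$n(D,t')=n(A,t')\ge n(E,t')$. In the interval $(t',t]$ we have
$D=C\subseteq E$. Hence $n(D,t)\ge n(E,t)$.
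\end{proof}

A \emph{track} of rank $j\le p$ is a sequence $E_1\preceq\dots\preceq E_s$ of
$j$-element sets of positive integers such that $E_c$ is nested with $C_c$ for
all $c$. Tracks are modeled on the defining chains of standard monomial theory
(see \cite{LLM}). By Lemma~\ref{l theta}(iii), every track satisfies
\begin{equation}\label{e max}
E_s\preceq A\quad\Longrightarrow\quad E_1\preceq\Theta(A).
\end{equation}
If $A$ passes, then the sets $E_c=\Theta_{C_c}\cdots\Theta_{C_s}(A)$ form a
track with $E_1=\Theta(A)$ and $E_s\preceq A$. We call it the \emph{track of
$A$}.

A program $\bv$ acts on sequences of length $\ell+q-1$ as follows. For
$j=1,\dots,q$ and each successive letter $y$ of $v_j$, put the terms in
positions $y+j-1$ and $y+j$ in decreasing order. Let $R_j$ be the set of the
first $j$ terms of the output for the input $1,2,\dots,\ell+q-1$. Put
\[ r(j,h)=r_\bv(j,h)=n(R_j,h). \]
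For $j\le q$, this depends only on $v_1,\dots,v_j$. For an arbitrary input
$u_1,u_2,\dots$, the number $N_j$ of terms greater than $t$ among the first $j$
terms of the output is
\begin{equation}\label{e minplus}
N_j=\min_{h\ge0}\big(n(\{u_1,\dots,u_h\},t)+r(j,h)\big).
\end{equation}
This is the min-plus formula for Demazure products (see \cite{P}), and it is
quickly verified. Before any comparison $r(j,h)=\max(j-h,0)$, and the formula
holds. A comparison in positions $k,k+1$ replaces $N_k$ by
$\min(N_{k-1}+1,N_{k+1})$ and $r(k,h)$ by $\min(r(k-1,h)+1,r(k+1,h))$, which
preserves the formula.

A \emph{certificate} for $(U,\bv)$ consists of tracks $E^1,\dots,E^q$, of ranks
$1,\dots,q$, such that
\begin{align}
n(E^j_s,h)&\le r(j,h) &&(j\in[q],\ 0\le h\le\ell),\label{e B}\\
n(E^j_s,t+\ell)&\le n(E^i_1,t)+r(j,\ell+i) &&(1\le i<j\le q,\ t\ge0).\label{e L}
\end{align}

\begin{lemma}\label{l certificate}
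Algorithm~\ref{a test}, run with the tableau $U$, accepts $\bv$ if and only if
$(U,\bv)$ has a certificate.
\end{lemma}
\begin{proof}
Suppose $A_1,\dots,A_{j-1}$ pass. Then $A_j$ consists of the first $j$ terms of
the output of $(v_1,\dots,v_j)$ on the input
$1,\dots,\ell,z_1+\ell,\dots,z_{j-1}+\ell$. The initial segments of this input
are the sets $[h]$ for $h\le\ell$ and $[\ell]\cup(\Theta(A_i)+\ell)$ for $i<j$.
Every set $E$ satisfies $n(E,t)\le n([h],t)+n(E,h)$. So by \eqref{e minplus},
$E\preceq A_j$ holds if and only if
\[ n(E,h)\le r(j,h)\quad\text{and}\quad
n(E,t+\ell)\le n(\Theta(A_i),t)+r(j,\ell+i) \]
for all $0\le h\le\ell$, $1\le i<j$, and $t\ge0$.

Thus, if the algorithm accepts, the tracks of the $A_j$ form a certificate.
Conversely, take a certificate, and suppose that $A_i$ passes and
$E^i_1\preceq\Theta(A_i)$ for all $i<j$. The criterion gives
$E^j_s\preceq A_j$. By \eqref{e max}, $E_1^j\preceq\Theta(A_j)$, and so $A_j$
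passes. By induction the algorithm accepts.
\end{proof}

\begin{lemma}\label{l crystal}
Let $y$ be the first letter of $v_1$, and let $\bv'$ be obtained from $\bv$ by
deleting it. Let $U'$ be obtained by applying $e_y$ to $U$ as often as
possible. Then $(U,\bv)$ has a certificate if and only if $(U',\bv')$ has one.
\end{lemma}
\begin{proof}
To \emph{lower} a set at $t$, replace $t+1$ by $t$ if the set contains $t+1$
but not $t$, and otherwise do nothing. \emph{Raising} is defined symmetrically.
Both operations preserve inclusions. Among the numbers $n(E,\cdot)$ they change
only $n(E,t)$, which becomes, respectively,
\begin{equation}\label{e lower}
\max\big(n(E,t-1)-1,\,n(E,t+1)\big),\qquad
\min\big(n(E,t-1),\,n(E,t+1)+1\big).
\end{equation}
Let $R'_j$ and $r'$ belong to $\bv'$. Apply \eqref{e minplus} for $\bv'$ to the
increasing sequence with $y$ and $y+1$ exchanged. This gives $r(j,h)=r'(j,h)$
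for $h\ne y$, and $r(j,y)=\min(r'(j,y-1),r'(j,y+1)+1)$. So $R_j$ is $R'_j$
raised at $y$.

A \emph{slot} is a pair $(k,c)$ with $k\ge0$ and $c\in[s]$. Order the slots by
decreasing $k$, and then by increasing $c$. Call $(k,c)$ \emph{low} or
\emph{high} if $C_c$ contains only the smaller, or only the larger, of
$y+k\ell$ and $y+k\ell+1$. Otherwise call it \emph{neutral}. On the column
reading word, the crystal operators match high slots with later low slots.
Therefore $e_y$ changes a high slot whose nearest earlier non-neutral slot, if
any, is low. Likewise $f_y$ changes a low slot whose nearest later non-neutral
slot, if any, is high.

To lower or raise a certificate at $(k,c)$, do so to every $E^j_c$ at
$y+k\ell$. By nestedness, a certificate is already lowered at low slots and
already raised at high slots. At a neutral slot, both operations preserve
nestedness. Treat the sets $R_j$, at $t=y$, as one more slot following $(0,s)$.
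This slot is already raised.

Each inequality affected by these operations bounds a count at one slot by a
count at the next slot plus a constant. For $(k,c),(k,c+1)$ it is part of
$E^j_c\preceq E^j_{c+1}$. For $(k+1,s),(k,1)$ it is \eqref{e L} with
$t=y+k\ell$. For $(0,s)$ and the extra slot it is \eqref{e B} with $h=y$. Such
an inequality survives if we lower only the earlier slot, or raise only the
later one. It also survives if we lower both or raise both, by \eqref{e lower}
and the corresponding inequalities at the two neighboring thresholds.

Suppose now that a tableau has a certificate for $\bv$. When $e_y$ is applied,
lower the certificate at the changed slot and at the maximal run of neutral
slots just before it. When $f_y$ is applied, raise it at the changed slot and
at the maximal run of neutral slots just after it. At the changed slot the
column and the tracks undergo the same operation, so they remain nested. By the
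preceding paragraph we get a certificate for the new tableau. Hence $(U,\bv)$
has a certificate if and only if $(U',\bv)$ has one.

Since $r'\le r$, a certificate for $(U',\bv')$ is one for $(U',\bv)$.
Conversely, take a certificate for $(U',\bv)$. As $e_yU'$ is undefined, the
last non-neutral slot, if any, is low. Lower at the final run of neutral slots
and at the extra slot. All inequalities survive, and the lowered $R_j$ is
$\preceq R'_j$. This gives a certificate for $(U',\bv')$.
\end{proof}

\begin{lemma}\label{l exchange}
If $A\subseteq F$, $A$ passes, and $\Theta(F)\ne\Theta(A)$, then
$A\cup\{\max(F\setminus A)\}$ passes.
\end{lemma}
\begin{proof}
Put $j=|A|$, so that $j<|\Theta(F)|\le p$. Let $E_c\subsetneq E'_c$ be the
images of $A$ and $F$ under $\Theta_{C_c}\cdots\Theta_{C_s}$, with $E_{s+1}=A$
and $E'_{s+1}=F$. Put $D_c=E_c\cup\{\max(E'_c\setminus E_c)\}$. Then
\[ n(D_c,t)=\min\big(n(E_c,t)+1,\,n(E'_c,t)\big), \]
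so $D_1\preceq\dots\preceq D_{s+1}$. If $|C_c|\le j$, then $D_c\supseteq C_c$.
If $|C_c|>j$, then $E_c\subsetneq E'_c\cap C_c$, so the set of the $j+1$
smallest entries of $C_c$ is $\preceq D_c$. Replace $D_c$ by this set for every
such $c$. These are the first columns of the tableau $U$, so the result is a
track of rank $j+1$ whose last set is $\preceq D_{s+1}$. By \eqref{e max},
$D_{s+1}$ passes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
For (i), induct on $q$ plus the total length of the $v_j$. The case $q=0$ is
trivial. Suppose $v_1$ begins with $y$, and use the notation of
Lemma~\ref{l crystal}. Then $T$ is $\bv$-catabolizable if and only if $P_yT$ is
$\bv'$-catabolizable. By Proposition~\ref{p label}(ii), $U(P_yT)=U'$. So
Lemmas~\ref{l certificate} and~\ref{l crystal} complete this case.

Suppose $v_1$ is empty. Then $A_1=\{1\}$, which passes exactly when every
column of $U$ contains $1$. By Proposition~\ref{p label}(i), this means that
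all the $1$'s of $T$ lie in its first row. If so, the list becomes
$(2,\dots,\ell+1)$. By Proposition~\ref{p label}(iii), each column is
$C=\{1\}\cup(C'+1)$, where $C'$ is the corresponding, possibly empty, column of
$U(\kat T)$. We have
\[ \Theta_C\big(\{1\}\cup(A+1)\big)=\{1\}\cup\big(\Theta_{C'}(A)+1\big), \]
and $\Theta_\emptyset$ is the identity. So the rest of the run is the run for
$\kat T$ and $(v_2,\dots,v_q)$, shifted by one. This proves (i).

For (ii), let $\lambda=\ctype(T)$ and $j_k=\lambda_1+\dots+\lambda_k$. By (i),
Algorithm~\ref{a test} accepts $\bv(\lambda)$. We claim that in this run
\begin{equation}\label{e greedy}
A_{j_k}\subseteq[\ell]\cup(G_{k-1}+\ell)\qquad\text{and}\qquad
\Theta(A_{j_k})=G_k .
\end{equation}
This gives $|G_k|=j_k$, and hence (ii).

Assume $\Theta(A_{j_{k-1}})=G_{k-1}$, which is true for $k=1$. After step
$j_{k-1}$, the set $F=[\ell]\cup(G_{k-1}+\ell)$ is the disjoint union of
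$A_{j_{k-1}}$ and the list. The set $A=A_{j_k}$ is obtained by adding the
$\lambda_k$ largest numbers of the list. Thus $A\subseteq F$. Suppose
$\Theta(A)\ne\Theta(F)=G_k$. Then $j_k<p$ and $\lambda_k<\ell$, and by
Lemma~\ref{l exchange} the next largest number can be inserted too. By (i),
$P(T)$ is then $(\lambda_1,\dots,\lambda_{k-1},\lambda_k+1)$-catabolizable,
contrary to the choice of $\lambda_k$.
\end{proof}

\subsection{}
We now remove the algorithms from the statement. A \emph{chain} is a set of
cells of $U=U(T)$, in distinct columns, whose entries weakly increase from left
to right. For $j\le p$, any $j$ disjoint chains cover at most $\min(j,|C_c|)$
cells of column $c$, and so at most $\mu_1+\dots+\mu_j$ cells in all. This is
the bound in Greene's Theorem. A \emph{Greene family of rank $j$} is a set
$\fA$ of $j$ disjoint chains attaining it. Let $\first(\fA)$ and $\last(\fA)$
be the multisets of first and last entries of its chains.

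A chain is \emph{grounded} if its last entry is at most $\ell$. It is
\emph{continued} by a chain with first entry $x$ if its last entry is at most
$x+\ell$, so that the two join to a weakly increasing subsequence of the column
word of $U$ followed by that of $U+\ell$. Given Greene families $\fA$ and
$\fB$, continue as many ungrounded chains of $\fA$ as possible by distinct
chains of $\fB$. The \emph{defect} $d(\fA,\fB)$ is the number of ungrounded
chains left over. By Hall's theorem,
\begin{equation}\label{e defect}
d(\fA,\fB)=\max_{t\ge0}\big(n(\last(\fA),t+\ell)-n(\first(\fB),t)\big).
\end{equation}

\begin{lemma}\label{l family}
For each track $E$ there is a Greene family $\fA$ with $\first(\fA)=E_1$ and
$\last(\fA)\preceq E_s$. For each Greene family $\fA$ there is a track $E$ with
$E_1=\first(\fA)$ and $E_s\preceq\last(\fA)$.
\end{lemma}
\begin{proof}
Given a track of rank $j$, let the $m$-th chain use the $m$-th smallest element
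of $E_c$ whenever that element lies in $C_c$. These chains cover
$|E_c\cap C_c|=\min(j,|C_c|)$ cells of column $c$, as required.

Given $\fA$ of rank $j$, let $M_c$ be the multiset that records the last entry
of each chain within the first $c$ columns. Then $M_1\preceq\dots\preceq M_s$.
If $|C_c|\ge j$, then $M_c$ is a subset of $C_c$. Otherwise $M_c$ contains
$C_c$, but it may have repeated elements.

While a multiset $M$ has a repeated element $x$, replace one copy by $x-1$.
This does not change which \emph{sets} $E$ satisfy $E\preceq M$, since such a
set has
\[ n(E,x-1)\le n(M,x)+1\le n(M,x-1)-1. \]
Apply this process to $M_c$. As $M_1\preceq M_c$ and $M_1$ is a set of size
$j$, all elements stay positive. So the process ends with a set
$E_c\preceq M_c$, which is nested with $C_c$. From $E_c\preceq M_{c+1}$ we get
$E_c\preceq E_{c+1}$.
\end{proof}

\begin{theorem}\label{t greene}
Let $T$ be a tabloid of any partition content.
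\begin{itemize}
\item[(i)] The sum $\ctype(T)_1+\dots+\ctype(T)_k$ is the maximum rank of
$\fA_k$, over all sequences $\emptyset=\fA_0,\fA_1,\dots,\fA_k$ of Greene
families of $U(T)$ with $d(\fA_i,\fA_{i-1})=0$ for all $i\in[k]$.
\item[(ii)] For every program $\bv$, the tabloid $T$ is $\bv$-catabolizable if
and only if $U(T)$ has Greene families $\fA_1,\dots,\fA_q$, of ranks
$1,\dots,q$, such that for all $j\in[q]$,
\[ n(\last(\fA_j),h)\le r_\bv(j,h)\quad(h\in[\ell]),\qquad
d(\fA_j,\fA_i)\le r_\bv(j,\ell+i)\quad(1\le i<j). \]
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{l family} and \eqref{e defect}, we may replace Greene families by
tracks in both statements. The conditions in (ii) then define a certificate, so
(ii) follows from Lemma~\ref{l certificate} and Theorem~\ref{t main}(i).

The conditions in (i) become $E^i_s\preceq[\ell]\cup(E^{i-1}_1+\ell)$, where
$E^0_1=\emptyset$. By \eqref{e max} and induction they force
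$E^k_1\preceq G_k$, where we set $G_k=C_1$ after the algorithm stops. By
\eqref{e greedy}, the tracks of the sets $A_{j_i}$ attain equality. Now apply
Theorem~\ref{t main}(ii).
\end{proof}

In Example~\ref{ex type}, the maxima $1,2,4$ are attained by
\[ \fA_1=\{(4,5)\},\quad \fA_2=\{(4,5),(9,10)\},\quad
\fA_3=\{(4,5),(6),(7,10),(9,15)\}. \]

Part (ii) shows that a program matters only through the single rank function
$r_\bv$, and gives the following.

\begin{corollary}
Let $\bv,\bv'$ be programs of length $q$ with $r_\bv(j,h)\le r_{\bv'}(j,h)$ for
all $j\in[q]$ and all $h$. Then every $\bv$-catabolizable tabloid of partition
content is $\bv'$-catabolizable.
\end{corollary}

The invariance under non-zero corotations in \cite{B} also extends to every
partition content.

\begin{corollary}
Let $w=ax$ and $w'=xa$ be words of partition content, where $a\ne1$ is a
letter. Each partial sum of $\ctype(w')$ is at most the corresponding partial
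sum of $\ctype(w)$. If $\ell$ is not an entry of $U(w)$, then
$\ctype(w')=\ctype(w)$.
\end{corollary}
\begin{proof}
We have $w=\tau w'$ and $\gamma(w')=0$, so $U(w')=U(w)+1$ by
Proposition~\ref{p label}(iv). The only effect on Theorem~\ref{t greene}(i) is
that chains of $U(w)$ ending in $\ell$ cease to be grounded.
\end{proof}

\subsection{}
Finally, let $w$ be a word of content $(s^p)$, so that $\ell=sp$. Number the
positions of the periodic word $\cdots www\cdots$ by the integers, increasing
from right to left, with $w$ itself in the positions $[\ell]$. Label the $1$'s
from left to right by consecutive integers, giving $0$ to the first $1$ of $w$.
Having labeled the $i$'s, label the $(i+1)$'s from left to right by consecutive
integers. Choose these as small as possible, subject to each $i+1$ lying to the
left of the $i$ with the same label. Let $z(w)$ be the word of labels of $w$.
For example, $z(312312)=101212$. For $s=1$, the reversal $\rev z(w)$ is the
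cocharge labeling of $\rev w$.

\begin{lemma}\label{l window}
The column $C_c$ of $U(w)$ is the set of positions with label $s-c$.
\end{lemma}
\begin{proof}
Induct on $p$, allowing empty positions. Here $b_{k,2}=b_2$ for all $k\ge2$, so
every part of $\delta$ equals $H=H(b_2,b_1)$. Thus $\rho_\delta$ moves the
first $H$ columns of $U(\hat w)$ to the end and adds $\ell$ to them. This
amounts to adding $H$ to the labels of $\hat w$.

No pairing of $b_2$ with $b_1$ has more than $s-H$ non-winding pairs. Indeed,
if the letters of $b_2$ in its non-winding pairs are treated first, the
Nakayashiki--Yamada rule pairs them all without winding. So $H$ is the least
$h\ge0$ such that the $s-h$ largest letters of $b_2$ exceed, term by term, the
$s-h$ smallest letters of $b_1$. This is the shift prescribed by the labeling.
\end{proof}

\begin{algorithm}\label{a rectangle}
Start with the pair $(z(w),\emptyset)$ of a word and a partition. Until the
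word is empty, remove its first letter $a$ and apply the step
\[ (a\,x,\nu)\longmapsto\begin{cases}
(x,\ \nu+\epsilon_{a+1}) & \text{if $\nu+\epsilon_{a+1}$ is a partition},\\
(x\ (a+s),\ \nu) & \text{otherwise,}
\end{cases} \]
where $\epsilon_i$ is the $i$-th unit vector. In the first case we say that $a$
is \emph{inserted}. Output the final partition.
\end{algorithm}

As in \cite{B}, a \emph{$k$-bounded family} is a collection of decreasing
sequences of positions at most $\ell$, subject to two conditions. Each sequence
has length at most $k$ and carries the labels $0,1,2,\dots$ in order, and all
the positions used are distinct modulo $\ell$. Its \emph{size} is the number of
positions used.

A \emph{non-zero rotation} replaces $ax$ by $xa$, where the letter $a$ has a
non-zero label in $ax$. A \emph{catabolism transformation} exchanges two
adjacent letters whose labels differ by more than $1$. For a partition
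$\lambda$ of $p$, let $w_\lambda=u_1^s\,u_2^s\cdots$, where $u_k$ is the
decreasing word on the letters $i$ with
$\lambda_1+\dots+\lambda_{k-1}<i\le\lambda_1+\dots+\lambda_k$.

\begin{theorem}\label{t rectangle}
Let $w$ have content $(s^p)$, and let $\lambda=\ctype(w)$.
\begin{itemize}
\item[(i)] Algorithm~\ref{a rectangle} terminates, and its output $\nu$ is
$\lambda$ with each part repeated $s$ times. In particular, $\lambda$ is a
partition.
\item[(ii)] The maximum size of a $k$-bounded family is $\nu_1+\dots+\nu_k$.
\item[(iii)] On words of content $(s^p)$, $\ctype$ is the only statistic that
is preserved by Knuth transformations, non-zero rotations, and catabolism
transformations, and sends each $w_\lambda$ to $\lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
Labels increase by $s$ from one period to the next. So the algorithm scans the
positions $\ell,\ell-1,\ell-2,\dots$, skipping those congruent to a position
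already inserted. Write a label as $a=ms+s-c$ with $c\in[s]$. By
Lemma~\ref{l window}, its positions form the set $C_c-m\ell$. Let
$K_a\subseteq C_c$ correspond to those that are inserted, and put
$M_a=K_a\cup K_{a-s}\cup\cdots$. These sets are empty for $a<0$.

We have $K_0=C_s\cap[\ell]$. A label $a>0$ is inserted exactly when more
$(a-1)$'s than $a$'s have been inserted so far. So $K_a$ is obtained by letting
the elements of $K_{a-1}$, increased by $\ell$ if $c=s$, take elements of
$C_c\setminus M_{a-s}$ as in Lemma~\ref{l theta}(ii). That lemma gives
\begin{equation}\label{e recursion}
M_a=\begin{cases}
C_c\cap\Theta_{C_c}(M_{a-1}) & \text{if }c<s,\\
C_s\cap\Theta_{C_s}\big([\ell]\cup(M_{a-1}+\ell)\big) & \text{if }c=s.
\end{cases}
\end{equation}
Since $U(w)$ is a rectangular tableau, every subset of $C_{c+1}$ is completely
matched in $C_c$. Hence $|M_a|$ depends only on $m$, and induction gives
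$M_{ms+s-1}=G_{m+1}$. (If all of $C_s$ is matched, both sides are $C_1$.) By
Theorem~\ref{t main}(ii), $|K_a|=|G_{m+1}|-|G_m|=\lambda_{m+1}$. These numbers
add up to $sp$, which proves (i).

For (ii), link each inserted $a>0$ to a different $a-1$ inserted earlier.
Keeping the labels less than $k$ gives a $k$-bounded family of size
$\nu_1+\dots+\nu_k$. Given any $k$-bounded family, let $L_a\subseteq C_c$
correspond to its positions with labels $a,a-s,\dots$. Sending each position to
its predecessor shows that $L_a\preceq L_{a-1}$ if $c<s$, and that
$L_a\preceq[\ell]\cup(L_{a-1}+\ell)$ if $c=s$. By \eqref{e recursion} and
Lemma~\ref{l theta}(iii), $L_a\preceq M_a$. So the size of the family is
\[ \sum_{a=k-s}^{k-1}|L_a|\le\sum_{a=k-s}^{k-1}|M_a|=\nu_1+\dots+\nu_k . \]

For (iii), we first find the effect of the moves on labels. A non-zero rotation
does not move a $1$, so it changes the label word from $a\,x$ to $x\,(a+s)$. A
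catabolism transformation exchanges the two labels, because the conditions
defining the labeling only compare positions whose labels differ by at most
$1$. Both moves preserve the maximum in (ii): a family cannot use position
$\ell$ if its label is non-zero, and consecutive terms of its sequences have
consecutive labels. So both preserve $\ctype$. Knuth transformations preserve
it by definition. The word $z(w_\lambda)$ is $0^{\nu_1}1^{\nu_2}\cdots$, so
$\ctype(w_\lambda)=\lambda$ by (i).

It remains to connect $w$ to $w_\lambda$. We claim that any word $z'$ Knuth
equivalent to $\rev z(w)$ equals $\rev z(w')$ for some $w'$ Knuth equivalent to
$w$. Let $u$ be the column reading word of $U(w)$. By Lemma~\ref{l window},
$\bar u$ lists the positions in $[\ell]$ by decreasing label, with ties in
decreasing order. That is, $\bar u$ is the reversed inverse of the
standardization of $\rev z(w)$. The permutation obtained in the same way from
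$z'$ has the same recording tableau as $\bar u$, so crystal operators lead to
it from $\bar u$. Apply these operators to $w$. They preserve $P(w)$ and the
level of each cell of $U(w)$. By Proposition~\ref{p label}(ii), they produce
the required word $w'$.

We finish with the argument of \cite[Algorithm~3.3]{B}. Let $Z_\nu$ be the
tableau of shape $\nu$ whose $i$-th row is filled with $i-1$. Represent a state
$(x,\nu)$ of Algorithm~\ref{a rectangle} by $\rev x$ followed by the row word
of $Z_\nu$. Knuth transformations column-insert the next label $a$ into
$Z_\nu$. If $\nu+\epsilon_{a+1}$ is a partition, this gives the next state.
Otherwise $a>0$, and the result is $Z_\nu$ with an extra $a$ at the end of one
of its first $a$ rows. All later letters of the row word are at most $a-2$.
Catabolism transformations carry $a$ past them, and a non-zero rotation gives
the next state. So the moves lead to a word with labels
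$0^{\nu_1}1^{\nu_2}\cdots$. By Lemma~\ref{l window} the labels determine the
charge tableau, whose rows give the positions of the letters modulo $\ell$.
This word is therefore $w_\lambda$.
\end{proof}

\begin{remark}
For $s=1$, after reversing words, Algorithm~\ref{a rectangle} is
\cite[Algorithm~3.1]{B}. For non-rectangular content, $\ctype$ need not be a
partition, and row $i$ of $U(T)$ need not reduce to $b_i$ modulo $\ell$. Both
phenomena occur in Example~\ref{ex label}. We do not know a set of local moves
for which Theorem~\ref{t rectangle}(iii) holds in that generality.
\end{remark}

\begin{thebibliography}{KLMW}
\bibitem[B]{B} J. Blasiak, \emph{An insertion algorithm for catabolizability},
arXiv:0908.1967.
\bibitem[B2]{B2} J. Blasiak, \emph{Cyclage, catabolism, and the affine Hecke
algebra}, arXiv:1001.1569.
\bibitem[BMP]{BMP} J. Blasiak, J. Morse, and A. Pun, \emph{Demazure crystals
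and the Schur positivity of Catalan functions}, Invent. Math. 236 (2024);
arXiv:2007.04952.
\bibitem[CC]{CC} E. Carlsson and R. Chou, \emph{A descent basis for the
Garsia--Procesi module}, arXiv:2403.16278.
\bibitem[Ch]{Ch} L.-C. Chen, \emph{Skew-linked partitions and a
representation-theoretic model for $k$-Schur functions}, Ph.D. thesis, UC
Berkeley, 2010.
\bibitem[Cho]{Cho} H. Choi, \emph{Rectangular symmetry for Catalan functions},
arXiv:2610.21535.
\bibitem[F]{F} W. Fulton, \emph{Young Tableaux}, Cambridge University Press,
1997.
\bibitem[H]{H} M. Hanada, \emph{A charge monomial basis of the Garsia--Procesi
ring}, arXiv:2410.15514.
\bibitem[JL]{JL} N. Jacon and C. Lecouvey, \emph{Keys and Demazure crystals for
Kac--Moody algebras}, arXiv:1909.09520.
\bibitem[JMMO]{JMMO} M. Jimbo, K. Misra, T. Miwa, and M. Okado,
\emph{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at
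$q=0$}, Comm. Math. Phys. 136 (1991).
\bibitem[KLMW]{KLMW} V. Kreiman, V. Lakshmibai, P. Magyar, and J. Weyman,
\emph{Standard bases for affine $SL(n)$-modules}, arXiv:math/0411017.
\bibitem[LLM]{LLM} V. Lakshmibai, P. Littelmann, and P. Magyar, \emph{Standard
monomial theory for Bott--Samelson varieties}, Compositio Math. 130 (2002).
\bibitem[LS]{LS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Keys and standard
bases}, in Invariant Theory and Tableaux, IMA Vol. Math. Appl. 19, Springer,
1990.
\bibitem[NY]{NY} A. Nakayashiki and Y. Yamada, \emph{Kostka polynomials and
energy functions in solvable lattice models}, Selecta Math. 3 (1997);
arXiv:q-alg/9512027.
\bibitem[P]{P} N. Pflueger, \emph{An extended Demazure product on integer
permutations via min-plus matrix multiplication}, preprint, 2022.
\bibitem[SW]{SW} M. Shimozono and J. Weyman, \emph{Graded characters of modules
supported in the closure of a nilpotent conjugacy class}, European J. Combin.
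21 (2000); arXiv:math/9804036.
\end{thebibliography}

\end{document}
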